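\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Lipc}{\mathrm{Lip}_{\mathrm{c}}}
\newcommand{\Wz}{W_{A,0}^{1,2}}
\newcommand{\gA}{\nabla_{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Boundedness with one cutoff function]{Boundedness for infinitely
degenerate elliptic equations with one cutoff function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the local boundedness theorems and maximum principles
of Korobenko, Rios, Sawyer and Shen for the infinitely degenerate equation
\[
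-\mathrm{div}\,\mathcal{A}(x,u)\nabla u=\phi_{0}-\mathrm{div}_{A}\vec{\phi}_{1}.
\]
The abstract local theorem follows from Stampacchia's global level set argument,
applied to the function $\psi-1/u$ and the measure $u^{2}dx$, where $\psi$ is one
fixed cutoff function. The Orlicz-Sobolev inequality needed for the planar
theorems follows by integrating along horizontal and vertical lines, without any
use of the Carnot-Carath\'{e}odory geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\mathbb{R}^{n}$ be a bounded domain. This paper concerns the
quasilinear equation
\begin{equation}
-\mathrm{div}\,\mathcal{A}(x,u)\nabla u=\phi_{0}-\mathrm{div}_{A}\vec{\phi}_{1}
\qquad\text{in }\Omega. \label{eq}
\end{equation}
The degeneracy is described by a nonnegative symmetric matrix $A(x)$ with bounded
Lipschitz square root. We write $\gA=\sqrt{A}\,\nabla$ and
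$\mathrm{div}_{A}=\mathrm{div}(\sqrt{A}\,\cdot)$. The matrix $\mathcal{A}$ is
symmetric, $\mathcal{A}(x,u(x))$ is measurable, and there are constants
$0<\lambda\leq\Lambda$ with
\begin{equation}
\lambda A(x)\leq\mathcal{A}(x,z)\leq\Lambda A(x)
\qquad\text{for a.e. }x\in\Omega\text{ and all }z\in\mathbb{R}. \label{struc}
\end{equation}

Korobenko, Rios, Sawyer and Shen \cite{KRSS} proved that weak subsolutions of
(\ref{eq}) are locally bounded above when $\gA$ supports an Orlicz-Sobolev
inequality for one of the Young functions
\begin{equation}
\Phi_{m}(t)=
\begin{cases}
\exp\big(((\ln t)^{1/m}+1)^{m}\big), & t\geq e^{2^{m}},\\
e^{3^{m}-2^{m}}\,t, & 0\leq t\leq e^{2^{m}},
\end{cases}
\label{Phim}
\end{equation}
with $m>2$. They then verified this inequality for a family of infinitely
degenerate matrices in the plane. The first step is a Moser iteration with the
compositions $\Phi_{m}\circ\cdots\circ\Phi_{m}$. The second rests on a
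subrepresentation formula and on volume estimates for control balls from
\cite{Memoir}, followed by a long kernel estimate.

We replace both steps by short arguments. For the first, fix a cutoff function
$\psi$ and consider the level sets of $\psi-1/u$ in the region $u>1$,
\[
E_{t}=\{(\psi-t)^{+}u>1\},\qquad t\geq0.
\]
Increasing $t$ raises the level of $u$ and shrinks the domain at the same time.
One test function bounds the energy of $((\psi-t)^{+}u-1)^{+}$ by the integral of
$u^{2}$ over \emph{the same set} $E_{t}$, with a constant \emph{independent of
$t$}. An inequality of this form is all that Stampacchia's proof of the global
maximum principle requires. Local boundedness and the maximum principle thus
become two cases of one lemma. For the second step we bound the two factors of
$\Phi(|w|)=|w|\cdot\Phi(|w|)/|w|$ by integrating in the two coordinate
directions.

We state the planar results first. In them
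\begin{equation}
A(x,y)=\begin{bmatrix}1&0\\0&f(x)^{2}\end{bmatrix},\qquad
f(x)=f_{k,\sigma}(x)=|x|^{\left(\ln^{(k)}\frac{1}{|x|}\right)^{\sigma}}
\ \text{ near }x=0, \label{planar}
\end{equation}
where $\ln^{(k)}$ is the $k$-fold iterated logarithm, and $f$ is Lipschitz on
$\mathbb{R}$ and positive off the origin. The conjugate of $\Phi$ is
$\Phi^{\ast}(s)=\sup_{t>0}(st-\Phi(t))$, and $L^{\Phi^{\ast}}$ carries the
Luxemburg norm.

\begin{theorem}[geometric local boundedness]\label{geom-bound}
Let $\Omega\subset\mathbb{R}^{2}$ and assume (\ref{struc}) and (\ref{planar}).
Weak subsolutions of (\ref{eq}) are locally bounded above in $\Omega$ if, for
some $m>1$:
\begin{enumerate}
\item $\phi_{0}\in L_{\mathrm{loc}}^{\Phi_{m}^{\ast}}(\Omega)$ and
$|\vec{\phi}_{1}|\in L_{\mathrm{loc}}^{\infty}(\Omega)$;
\item either $k=1$ and $0<\sigma<\frac{1}{m-1}$, or $k\geq2$ and $\sigma>0$.
\end{enumerate}
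\end{theorem}

\begin{theorem}[geometric maximum principle]\label{geom-max}
Let $\Omega\subset\mathbb{R}^{2}$ and $m>1$, and assume (\ref{struc}),
(\ref{planar}) and condition (2) above. There is $C=C(\lambda,m,f,\Omega)$ such
that weak subsolutions of (\ref{eq}) satisfy
\[
\esssup_{\Omega}u\leq\sup_{\partial\Omega}u+C\Big(\|\phi_{0}\|_{L^{\Phi_{m}^{\ast}}(\Omega)}
+\|\vec{\phi}_{1}\|_{L^{\infty}(\Omega)}\Big).
\]
\end{theorem}

For $k=1$ the statements in \cite{KRSS} ask for $0<\sigma<1$ and ``some $m>2$''.
The proofs there use an $m>2$ with $\sigma<\frac{1}{m-1}$, which exists exactly
when $\sigma<1$. We have made this relation explicit because it is necessary.
Example \ref{example} gives an unbounded solution whenever $m>2$ and
$\sigma\geq\frac{1}{m-1}$.

\subsection{Relation to other results in the literature}

The closest alternative to \cite{KRSS} is the De Giorgi iteration of the same
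authors \cite{Memoir}, which treats the bumps $t(\ln t)^{N}$, $N>1$, when
$\vec{\phi}_{1}=0$. Korobenko \cite{Ko} extended it to weights and to smaller
bumps. These proofs choose a sequence of cutoff functions and a sequence of
levels, both adapted to the bump, and then solve a nonlinear recurrence with
growing coefficients. Below there is one cutoff function, and the only induction
halves a number at each step. The geometric theorems of \cite{Memoir} also depend
on the subrepresentation formula. Global bounds under Sobolev and Orlicz-Sobolev
hypotheses are proved in \cite{CrRo} and \cite{CrMaRo}. Continuity, which we do
not address, is studied in \cite{Memoir,KoSa,PartII}.

Most of our ingredients are classical. Truncation is due to De Giorgi \cite{DeG}.
Lemma \ref{level} is a weighted form of Stampacchia's argument \cite{St}, with a
summability condition of the kind used by Maz'ya \cite{Ma}. Mean value
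inequalities were derived from Faber-Krahn inequalities by Grigor'yan \cite{Gr}.
The idea of letting one continuous parameter govern both the level and the radius
appears, for uniformly elliptic equations, in work of Tilli \cite{Ti}.
Proposition \ref{sob} adapts the proof of the Sobolev inequality by Gagliardo
\cite{Ga} and Nirenberg \cite{Ni}. What we add is the reduction of the local
estimate to the global one through $\psi-1/u$ and $u^{2}dx$, together with the
observation that slicing already gives the full range of planar geometries.

\subsection{The abstract setting}

The space $W_{A}^{1,2}(\Omega)$ consists of the $u\in L^{2}(\Omega)$ whose
distributional gradient $\gA u$ lies in $L^{2}(\Omega)$. Throughout,
$B\subset\Omega$ is a measurable set, such as a metric ball or $\Omega$ itself.
The measure $\mu$ is a positive constant multiple of Lebesgue measure on $B$, and
$\|\cdot\|_{p}$ is the norm of $L^{p}(B,\mu)$. We denote by $\Lipc(B)$ the
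Lipschitz functions with compact support in $B$, and by $\Wz(B)$ their closure in
$W_{A}^{1,2}(\Omega)$. By definition, $\sup_{\partial\Omega}u$ is the infimum of
the numbers $\ell$ with $(u-\ell)^{+}\in\Wz(\Omega)$.

Because $\sqrt{A}$ is Lipschitz, the mollifications of
$u\in W_{A}^{1,2}(\Omega)$ converge to $u$ in $W_{A}^{1,2}(\Omega')$ for
$\Omega'\Subset\Omega$ (Friedrichs \cite{Fr}; see also \cite{SaWh}). The usual
Sobolev calculus follows, and we use it freely, as does \cite{KRSS}. The product
and chain rules hold, including $\gA u^{+}=\one_{\{u>0\}}\gA u$. If
$\eta\in\Lipc(B)$ then $\eta u\in\Wz(B)$. For $t\geq0$ the map
$w\mapsto(w-t)^{+}$ sends $\Wz(B)$ continuously into itself. We need no other
result from the literature.

Given $u$, condition (\ref{struc}) lets us write
$\mathcal{A}(x,u(x))=\sqrt{A}\,Q\sqrt{A}$, where $Q(x)$ is measurable and
symmetric and $\lambda I\leq Q\leq\Lambda I$ (put $Q=\lambda I$ on $\ker A$).

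\begin{definition}[Weak solutions and admissible pairs]
Let $\phi_{0},\vec{\phi}_{1}$ be locally integrable. A function
$u\in W_{A}^{1,2}(\Omega)$ is a \emph{weak subsolution} of (\ref{eq}) if
\[
\int Q\gA u\cdot\gA\zeta\,dx\leq\int\big(\phi_{0}\zeta+\vec{\phi}_{1}\cdot\gA\zeta\big)\,dx,
\qquad0\leq\zeta\in\Lipc(\Omega).
\]
\emph{Supersolutions} satisfy the reverse inequality, and \emph{solutions}
satisfy both. The pair $(\phi_{0},\vec{\phi}_{1})$ is \emph{admissible} in $B$ if
\[
\phi^{\ast}=\sup_{\zeta}\Big|\int\phi_{0}\zeta\,dx\Big|
+\sup_{\zeta}\Big|\int\vec{\phi}_{1}\cdot\gA\zeta\,dx\Big|<\infty,
\]
where $\zeta$ runs over the functions in $\Lipc(B)$ with
$\int|\gA\zeta|\,dx\leq1$.
\end{definition}

By density, a subsolution with an admissible pair satisfies
\begin{equation}
\int_{B}Q\gA u\cdot\gA\zeta\,d\mu\leq\phi^{\ast}\int_{B}|\gA\zeta|\,d\mu,
\qquad0\leq\zeta\in\Wz(B). \label{sub}
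\end{equation}
If $u$ is a supersolution, then $-u$ satisfies (\ref{sub}). The equation enters
only through this inequality.

\begin{definition}[Orlicz-Sobolev inequality]
The \emph{$\Phi$-Sobolev inequality} holds in $B$, with constant $S>0$, if
\begin{equation}
\int_{B}\Phi(|w|)\,d\mu\leq1\qquad\text{whenever }w\in\Lipc(B)
\text{ and }S\|\gA w\|_{1}\leq1. \label{OS}
\end{equation}
\end{definition}

The hypothesis in \cite{KRSS} is
$\Phi^{-1}(\int_{B}\Phi(|w|)\,d\mu)\leq\varphi\|\gA w\|_{1}$. There either $B$ is
a ball of radius $r$, $\mu(B)=1$ and $\varphi=\varphi(r)$ is the superradius, or
$B=\Omega$ and $d\mu=dx$. In both cases (\ref{OS}) follows with
$S=\varphi/\Phi^{-1}(1)$.

\begin{theorem}[abstract local boundedness]\label{abs-bound}
Assume (\ref{struc}), and let $B=B(x_{0},r)\subset\Omega$ be a ball for some
metric. Suppose that:
\begin{enumerate}
\item[(i)] the pair $(\phi_{0},\vec{\phi}_{1})$ is admissible in $B$;
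\item[(ii)] the $\Phi_{m}$-Sobolev inequality holds in $B$ for some $m>1$;
\item[(iii)] there is $\psi\in\Lipc(B)$ with $\psi(x_{0})=1$.
\end{enumerate}
Then, in a neighbourhood of $x_{0}$, weak subsolutions of (\ref{eq}) are
essentially bounded above, weak supersolutions are essentially bounded below, and
weak solutions are essentially bounded.
\end{theorem}

In \cite{KRSS} it is assumed that $m>2$ and that $B$ carries a standard
accumulating sequence of cutoff functions. The first member of such a sequence
satisfies (iii).

\begin{theorem}[abstract maximum principle]\label{abs-max}
Assume (\ref{struc}), and suppose that (i) and (ii) hold with $B=\Omega$ and
$d\mu=dx$. There is $C=C(\lambda,m,S,|\Omega|)$ such that weak subsolutions of
(\ref{eq}) satisfy
\[
\esssup_{\Omega}u\leq\sup_{\partial\Omega}u+C\phi^{\ast}.
\]
\end{theorem}

The abstract theorems are proved in Section \ref{sec-abs}, and the geometric ones
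in Section \ref{sec-geom}.

\section{A Caccioppoli inequality for weak subsolutions}

We multiply by the cutoff function first and truncate afterwards.

\begin{lemma}\label{cacc}
Let $u$ satisfy (\ref{sub}), let $\eta\in\Lipc(B)$ with $0\leq\eta\leq1$, and let
$L\geq\max\{\|\gA\eta\|_{\infty},\phi^{\ast}\}$. Then $w=(\eta u-1)^{+}\in\Wz(B)$
satisfies
\begin{equation}
\|\gA w\|_{2}\leq C_{0}L\,\|u\one_{\{w>0\}}\|_{2},\qquad C_{0}=C_{0}(\lambda,\Lambda).
\label{energy}
\end{equation}
\end{lemma}

\begin{proof}
Put $E=\{\eta u>1\}$, $X=\eta|\gA u|\one_{E}$ and $Y=Lu\one_{E}$. Then
$X,Y\in L^{2}$ and
\[
\gA(\eta w)=\big(\eta^{2}\gA u+(2\eta u-1)\gA\eta\big)\one_{E}.
\]
On $E$ the second term has length at most $2\eta Y$, so
\begin{equation}
Q\gA u\cdot\gA(\eta w)\geq\lambda X^{2}-2\Lambda XY,\qquad|\gA(\eta w)|\leq X+2Y.
\label{pointwise}
\end{equation}
Also $\phi^{\ast}\leq Y$ on $E$, since $u>1$ there. Hence (\ref{sub}) with
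$\zeta=\eta w$ gives
\[
\lambda\|X\|_{2}^{2}\leq(2\Lambda+1)\|X\|_{2}\|Y\|_{2}+2\|Y\|_{2}^{2}.
\]
Thus $\|X\|_{2}\leq C(\lambda,\Lambda)\|Y\|_{2}$, and (\ref{energy}) follows from
$|\gA w|\leq X+Y$.
\end{proof}

\section{Preliminaries on Young functions}

From now on $\Phi(t)=t\,\theta(t)$, where $\theta$ is positive, continuous and
nondecreasing on $[0,\infty)$. For integers $j$ and $J$ set
\[
\gamma_{j}=e^{-j}\Phi^{-1}(e^{j}),\qquad\Gamma_{J}=\sum_{j\geq J}\gamma_{j}.
\]
The Sobolev inequality is used only through the following Faber-Krahn inequality.

\begin{lemma}\label{FK}
Assume (\ref{OS}). If $w\in\Wz(B)$ and $\mu\{w\neq0\}\leq e^{-j}$, then
$\|w\|_{2}\leq4S\gamma_{j}\|\gA w\|_{2}$.
\end{lemma}

\begin{proof}
Let $a>2S\|w\|_{2}\|\gA w\|_{2}$, and let $w_{i}\in\Lipc(B)$ converge to $w$ in
$W_{A}^{1,2}$ and almost everywhere. For large $i$, (\ref{OS}) applies to
$w_{i}^{2}/a$. Hence $\int\Phi(w^{2}/a)\,d\mu\leq1$ by Fatou's lemma. The number
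$\tau=\Phi^{-1}(e^{j})$ has $\theta(\tau)=1/\gamma_{j}$, so
$t\leq\gamma_{j}\Phi(t)$ for $t\geq\tau$. Therefore
\[
\int\frac{w^{2}}{a}\,d\mu\leq\tau\,\mu\{w\neq0\}
+\gamma_{j}\int\Phi\Big(\frac{w^{2}}{a}\Big)d\mu\leq2\gamma_{j}.
\]
Now let $a$ decrease to $2S\|w\|_{2}\|\gA w\|_{2}$.
\end{proof}

Consider $\Phi_{m}(t)=t\,\theta_{m}(t)$ with $m>1$. If $t=e^{s^{m}}$ and
$s\geq2$, then $\ln\theta_{m}(t)=(s+1)^{m}-s^{m}$. So $\theta_{m}$ is
nondecreasing, and the mean value theorem gives
\begin{equation}
m(\ln t)^{1-\frac{1}{m}}\leq\ln\theta_{m}(t)\leq m2^{m-1}(\ln t)^{1-\frac{1}{m}},
\qquad t\geq e^{2^{m}}. \label{theta}
\end{equation}
If $j=s^{m}$ and $s\geq3$, then
$\ln\gamma_{j}=(s-1)^{m}-s^{m}\leq-s^{m-1}=-j^{1-1/m}$. Thus every $\Gamma_{J}$
is finite, and
\begin{equation}
\Gamma_{J}\leq C_{m}\exp\big(-\tfrac{1}{2}J^{1-\frac{1}{m}}\big),\qquad J\geq0.
\label{tail}
\end{equation}

\section{The level set method - Abstract local boundedness and maximum
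principle}\label{sec-abs}

Both abstract theorems come from the next lemma.

\begin{lemma}\label{level}
Assume (\ref{OS}) and $\Gamma_{J}<\infty$. Let $g\geq1$ and $z$ be measurable
functions on $B$ with $\int_{\{z>0\}}g^{2}\,d\mu\leq e^{-J}$. Suppose there is
$M>0$ such that, for every $t\geq0$,
\[
w_{t}=g\,(z-t)^{+}\in\Wz(B)\qquad\text{and}\qquad
\|\gA w_{t}\|_{2}\leq M\|g\one_{\{z>t\}}\|_{2}.
\]
Then $z\leq8SM\Gamma_{J}$ almost everywhere in $B$.
\end{lemma}

\begin{proof}
Let $V(t)=\int_{\{z>t\}}g^{2}\,d\mu$, and suppose that $V(t)\leq e^{-j}$. Since
$g\geq1$, we have $\mu\{w_{t}\neq0\}\leq e^{-j}$. For $h=8SM\gamma_{j}$, Lemma
\ref{FK} gives
\[
h^{2}V(t+h)\leq\|w_{t}\|_{2}^{2}\leq(4SM\gamma_{j})^{2}V(t)=\tfrac{1}{4}h^{2}V(t).
\]
So $V(t+8SM\gamma_{j})\leq e^{-j-1}$. Starting from $V(0)\leq e^{-J}$, and using
that $V$ is nonincreasing, we obtain $V(8SM\Gamma_{J})=0$.
\end{proof}

\subsection{Boundedness of subsolutions and supersolutions}

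\begin{theorem}\label{inner}
Assume (\ref{OS}) and $\Gamma_{0}<\infty$, and let $u$ satisfy (\ref{sub}). Let
$\psi\in\Lipc(B)$ with $0\leq\psi\leq1$ and $|\gA\psi|\leq L$, where $L>0$.
Choose $J\geq0$ so large that $16C_{0}SL\,\Gamma_{J}\leq1$. Then
\[
u\leq4\Big(e^{J/2}\|u^{+}\|_{2}+\frac{\phi^{\ast}}{L}\Big)
\qquad\text{a.e. in }\{\psi\geq\tfrac{3}{4}\}.
\]
\end{theorem}

\begin{proof}
Divide $u$ and $\phi^{\ast}$ by any number larger than the expression in
parentheses. This preserves (\ref{sub}). So it suffices to show that $u\leq4$ in
$\{\psi\geq\frac{3}{4}\}$ when $\|u^{+}\|_{2}^{2}\leq e^{-J}$ and
$\phi^{\ast}\leq L$. Take
\[
g=\max\{u,1\},\qquad z=\psi-\frac{1}{g}.
\]
Then $g=u$ on $\{z>0\}$, and for $t\geq0$
\[
g\,(z-t)^{+}=(\eta u-1)^{+}\qquad\text{with }\eta=(\psi-t)^{+}.
\]
By Lemma \ref{cacc}, the hypotheses of Lemma \ref{level} hold with $M=C_{0}L$.
Hence $\psi-1/g\leq\frac{1}{2}$, and so $g\leq4$ where $\psi\geq\frac{3}{4}$.
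\end{proof}

\begin{proof}[Proof of Theorem \ref{abs-bound}]
Replace $\psi$ by $\min\{\psi^{+},1\}$. The set $\{\psi>\frac{3}{4}\}$ is open
and contains $x_{0}$, as well as any metric ball on which $\psi=1$. By
(\ref{tail}), Theorem \ref{inner} applies to $u$ if $u$ is a subsolution, and to
$-u$ if $u$ is a supersolution.
\end{proof}

\subsection{Abstract maximum principle}

\begin{proof}[Proof of Theorem \ref{abs-max}]
Let $(u-\ell)^{+}\in\Wz(\Omega)$. For $t\geq0$, testing (\ref{sub}) with
$w_{t}=(u-\ell-t)^{+}$ gives
\[
\lambda\|\gA w_{t}\|_{2}^{2}\leq\phi^{\ast}\|\gA w_{t}\|_{2}\,\|\one_{\{u-\ell>t\}}\|_{2}.
\]
Apply Lemma \ref{level} with $g=1$, $z=u-\ell$, any $M>\phi^{\ast}/\lambda$, and
an integer $J$ such that $|\Omega|\leq e^{-J}$. It yields
$u\leq\ell+8S\Gamma_{J}\phi^{\ast}/\lambda$ almost everywhere. Take the infimum
over $\ell$.
\end{proof}

\subsection{Powers of solutions}

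The Moser iteration in \cite{KRSS} also bounds powers of solutions. The theorems
of the introduction do not need these bounds, but the same argument gives them.

\begin{proposition}\label{powers}
Assume (i) and (ii) of Theorem \ref{abs-bound}, with $\mu(B)=1$. Let $u$ be a
subsolution and $\beta\geq1$, or a nonnegative supersolution and $\beta<0$. Let
$\psi\in\Lipc(B)$ with $0\leq\psi\leq1$, and put $U=u^{+}+\phi^{\ast}$ and
$L=4\|\gA\psi\|_{\infty}+|\beta|+1$. Then
\[
\esssup_{\{\psi=1\}}U^{\beta}\leq
\exp\Big(C_{m,\lambda,\Lambda}\big(\ln(e+SL)\big)^{\frac{m}{m-1}}\Big)\|U^{\beta}\|_{2}.
\]
\end{proposition}

\begin{proof}
We may assume that $\|U^{\beta}\|_{2}<\infty$. We may also assume that
$\phi^{\ast}>0$; otherwise replace it by $\varepsilon$ and let
$\varepsilon\downarrow0$. Replace $\psi$ by $(4\psi-3)^{+}$. When $\beta\geq1$,
Theorem \ref{inner} shows that $U$ is now bounded on the support of $\psi$.

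For an integer $J\geq0$, let $v=cU^{\beta}$ with $c>0$ chosen so that
$\|v\|_{2}^{2}=e^{-J}$. For $t\geq0$ put
\[
\eta=(\psi-t)^{+},\qquad w=(\eta v-1)^{+},\qquad\zeta=|\beta|\,\frac{v}{U}\,\eta w.
\]
On the support of $\psi$, both $v$ and $v/U$ agree with bounded Lipschitz
functions of $u$. Hence $w,\zeta\in\Wz(B)$. On $\{w>0\}$ we have $U=u+\phi^{\ast}$;
for $\beta\geq1$ this is because $c(\phi^{\ast})^{\beta}\leq\|v\|_{2}\leq1<v$
there. On this set, therefore,
\[
(\operatorname{sgn}\beta)\gA u=\frac{U}{|\beta|v}\gA v,\qquad
U\gA\zeta=|\beta|v\,\gA(\eta w)+|\beta-1|\,\eta w\,\gA v.
\]
Define $X,Y$ as in Lemma \ref{cacc}, with $v$ in place of $u$. From
(\ref{pointwise}), $w\leq v$ and $\phi^{\ast}\leq U$ we get
\[
(\operatorname{sgn}\beta)\,Q\gA u\cdot\gA\zeta\geq\lambda X^{2}-2\Lambda XY,
\qquad\phi^{\ast}|\gA\zeta|\leq2XY+2Y^{2}.
\]
Since $(\operatorname{sgn}\beta)u$ satisfies (\ref{sub}), inequality
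(\ref{energy}) holds for $v$, with a larger $C_{0}(\lambda,\Lambda)$. The proof of
Theorem \ref{inner} now gives $v\leq4$ on $\{\psi=1\}$, provided
$16C_{0}SL\,\Gamma_{J}\leq1$. By (\ref{tail}) this holds for some
$J\leq C_{m,\lambda,\Lambda}(\ln(e+SL))^{m/(m-1)}$.
\end{proof}

For a standard cutoff function between $B(x_{0},\nu r)$ and $B(x_{0},r)$, with
$r\leq1$, we have $SL\lesssim(1+|\beta|)\frac{\varphi(r)}{(1-\nu)r}$. We thus
recover the $L^{2}$-$L^{\infty}$ estimates of \cite{KRSS}, with the power $m>2$ of
the logarithm lowered to $\frac{m}{m-1}$.

\section{The geometric setting}\label{sec-geom}

In this section $\Omega\subset I\times\mathbb{R}$ for a bounded interval $I$, the
measure $\mu$ is Lebesgue measure, and $\gA w=(w_{x},f(x)w_{y})$ with $f>0$ almost
everywhere.

\subsection{Geometric Orlicz-Sobolev inequality}

\begin{proposition}\label{sob}
Suppose that $\theta(t^{2})\leq c(1+t)$ for some $c\geq1$ and all $t\geq0$, and
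that
\[
K=\int_{I}\theta\big(f(x)^{-2}\big)\,dx+c\,(|I|+1)<\infty.
\]
If $w\in\Lipc(\Omega)$ and $\|\gA w\|_{1}\leq1$, then
$\iint\Phi(|w|)\,dx\,dy\leq K\|\gA w\|_{1}$. In particular, (\ref{OS}) holds in
every $B\subset\Omega$ with $S=K$.
\end{proposition}

\begin{proof}
Let $a(y)=\int|w_{x}(x,y)|\,dx$ and $b(x)=\int|w_{y}(x,y)|\,dy$. Then
\[
|w(x,y)|\leq\min\{a(y),b(x)\},\qquad\int a\,dy\leq\|\gA w\|_{1},\qquad
\int_{I}fb\,dx\leq1.
\]
Since $b=f^{-1}\cdot fb\leq\max\{f^{-2},(fb)^{2}\}$, we have
\[
\Phi(|w(x,y)|)\leq a(y)\,\theta(b(x))\leq
a(y)\Big[\theta\big(f(x)^{-2}\big)+c\big(1+f(x)b(x)\big)\Big].
\]
Integrate over $I\times\mathbb{R}$.
\end{proof}

\subsection{Proof of the geometric theorems}

\begin{proof}[Proof of Theorems \ref{geom-bound} and \ref{geom-max}]
By (\ref{theta}), $\theta_{m}(t^{2})\leq c(1+t)$ for some $c\geq1$. Condition (2)
implies that
\[
\Big(\ln\frac{1}{f(x)}\Big)^{1-\frac{1}{m}}=o\Big(\ln\frac{1}{|x|}\Big)
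\qquad\text{as }x\to0.
\]
Indeed, this is clear for $k\geq2$, and for $k=1$ it says that
$(1+\sigma)(1-\frac{1}{m})<1$. By (\ref{theta}) again,
$\theta_{m}(f(x)^{-2})\leq|x|^{-1/2}$ near $0$. Elsewhere in $I$ this function is
bounded. So Proposition \ref{sob} gives the $\Phi_{m}$-Sobolev inequality in every
$B\subset\Omega$.

Next let $\zeta\in\Lipc(B)$ with $\|\gA\zeta\|_{1}\leq1$, and let
$N>\|\phi_{0}\|_{L^{\Phi_{m}^{\ast}}(B)}$. By the definition of $\Phi_{m}^{\ast}$
and Proposition \ref{sob},
\[
\int_{B}|\phi_{0}\zeta|\leq N\int_{B}\Big(\Phi_{m}^{\ast}\Big(\frac{|\phi_{0}|}{N}\Big)
+\Phi_{m}(|\zeta|)\Big)\leq N(1+K).
\]
Hence $\phi^{\ast}\leq(1+K)\|\phi_{0}\|_{L^{\Phi_{m}^{\ast}}(B)}
+\|\vec{\phi}_{1}\|_{L^{\infty}(B)}$. Theorem \ref{geom-bound} now follows from
Theorem \ref{abs-bound}, applied to Euclidean discs $B\Subset\Omega$. Theorem
\ref{geom-max} follows from Theorem \ref{abs-max}.
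\end{proof}

\begin{remark}
The proofs of the four theorems also work for $\Phi(t)=t(\ln(e+t))^{N}$ with
$N>1$, since then $\gamma_{j}\lesssim j^{-N}$ for $j\geq1$. With
$\phi_{0}\in L^{\Phi^{\ast}}$, the planar theorems therefore hold for every
Lipschitz $f\geq0$ such that $\ln f\in L^{N}(I)$. This includes the geometries
$f(x)=e^{-|x|^{-\sigma}}$, $0<\sigma<1$, of \cite{Memoir}, now with a drift term.
\end{remark}

Finally, we show that the relation between $m$ and $\sigma$ in Theorem
\ref{geom-bound} cannot be dropped.

\begin{example}\label{example}
Let $k=1$, $m>2$ and $\sigma\geq\frac{1}{m-1}$. Fix $p\in(2,m)$ and
$\chi\in C_{c}^{\infty}(-1,1)$ with $\chi(0)=1$. On
$\Omega=(-\varepsilon,\varepsilon)\times(-1,1)$ define
\[
u(x,y)=\chi\Big(\frac{y}{f(x)}\Big)\ln\frac{1}{x}\quad\text{for }x>0,
\qquad u=0\quad\text{for }x\leq0.
\]
This function is smooth off the origin, unbounded above near it, and zero outside
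the cusp $\{x>0,\ |y|<f(x)\}$. Put $\phi_{0}=-u_{xx}-f^{2}u_{yy}$. Since
$f'/f=(1+\sigma)x^{-1}(\ln\frac{1}{x})^{\sigma}$, for small $\varepsilon$ we have
\[
|u|+|\gA u|+|\phi_{0}|\leq Cx^{-2}\Big(\ln\frac{1}{x}\Big)^{1+2\sigma}\leq x^{-p}
\qquad\text{in the cusp.}
\]
As $f$ vanishes to infinite order, these functions are in $L^{2}(\Omega)$.
Integration by parts over $\{x>\delta\}$ produces boundary terms of size
$O(\delta^{-p}f(\delta))$, which tend to zero. So $u\in W_{A}^{1,2}(\Omega)$ is a
weak solution of (\ref{eq}) with $\mathcal{A}=A$ and $\vec{\phi}_{1}=0$.

It remains to check that $\phi_{0}\in L^{\Phi_{m}^{\ast}}(\Omega)$. Let
$q=(p/m)^{m/(m-1)}<1$ and $\tau=f(x)^{-q}$. For small $\varepsilon$,
(\ref{theta}) gives
\[
\ln\theta_{m}(\tau)\geq p\Big(\ln\frac{1}{x}\Big)^{(1+\sigma)(1-\frac{1}{m})}
\geq p\ln\frac{1}{x}.
\]
Thus $|\phi_{0}|\leq\theta_{m}(\tau)$, and so $|\phi_{0}|t-\Phi_{m}(t)\leq0$ for
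$t\geq\tau$. It follows that
$\Phi_{m}^{\ast}(|\phi_{0}|)\leq|\phi_{0}|\tau\leq x^{-p}f^{-q}$ in the cusp, and
\[
\iint_{\Omega}\Phi_{m}^{\ast}(|\phi_{0}|)\,dx\,dy\leq
2\int_{0}^{\varepsilon}x^{-p}f(x)^{1-q}\,dx<\infty.
\]
\end{example}

\end{document}
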